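\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sr}{\sqrt{\rho_0}\,}

\title{A short proof of local existence and uniqueness for the three-dimensional barotropic compressible Navier--Stokes equations with vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of X.~Huang's theorem on local strong solutions of the barotropic compressible Navier--Stokes equations with vacuum and without a compatibility condition. In Lagrangian coordinates the theorem reduces to one lemma on linear ordinary differential equations in a Hilbert space, followed by the contraction principle. No existence theory for positive densities is used. One item of the original statement, the time-weighted $L^\infty_tL^2_x$ bound for $\na u_t$, was asserted for all $C^1$ pressures but derived for power laws. We prove it for a class containing all power laws and all $C^2$ pressures, and show by a separate example that it is false for some $C^1$ pressures. Every other assertion is proved for all $C^1$ pressures.
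\end{abstract}

\section{Introduction and main results}

The density $\rho\ge0$ and the velocity $u$ of a viscous barotropic fluid with pressure $P(\rho)$ satisfy
\begin{equation}\label{ns}
\begin{cases}\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)+\cL u+\na P(\rho)=0,\end{cases}
\end{equation}
where $\cL=-\mu\Delta-(\mu+\lambda)\na\div$, $\mu>0$ and $2\mu+3\lambda\ge0$. In particular $\mu+\lambda>0$. The fluid fills $\Omega$, which is a smooth bounded domain in $\R^3$ or $\R^3$ itself. Given a constant $\rho_\infty\ge0$, we prescribe
\begin{equation}\label{ic}
(\rho,\rho u)|_{t=0}=(\rho_0,m_0),\qquad
\begin{cases}u=0\ \text{ on }\partial\Omega,&\text{if $\Omega$ is bounded},\\
(\rho,u)\to(\rho_\infty,0)\ \text{ as }|x|\to\infty,&\text{if }\Omega=\R^3.\end{cases}
\end{equation}

For positive densities, local solvability goes back to Nash \cite{Na}. Salvi--Stra\v{s}kraba \cite{SS}, Choe--Kim \cite{CK} and Cho--Choe--Kim \cite{CCK} allowed vacuum, at the price of the compatibility condition \eqref{cc} below. Time-weighted estimates of the kind used by Hoff \cite{Ho} make this condition unnecessary. This was shown by Li \cite{Li} for inhomogeneous incompressible fluids, and for \eqref{ns} by Huang \cite{Hu} and, with $P=A\rho^\gamma$, by Gong--Li--Liu--Zhang \cite{GLLZ}. Li--Zheng \cite{LZ} treated heat-conducting fluids.

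The proofs in \cite{Hu,GLLZ} follow a common plan. They start from an existing local theory for better data, close a system of nonlinear estimates independent of $\inf\rho_0$, continue the approximate solutions to a common time, and pass to the limit. Uniqueness needs a further set of estimates. Our purpose is to replace this plan by a single fixed point argument.

We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\Omega)$, and $D^1=\{f\in L^1_{\rm loc}:\na f\in L^2\}$. The space $D_0^1$, normed by $\|\na f\|_2$, is $H_0^1$ if $\Omega$ is bounded and $L^6\cap D^1$ if $\Omega=\R^3$. We put $\tilde p=3/2$ if $\Omega=\R^3$ and $\rho_\infty=0$, and $\tilde p=2$ otherwise.

\begin{definition}
A strong solution is a pair $(\rho,u)$ for which the derivatives in \eqref{ns} are locally integrable and \eqref{ns} holds almost everywhere. The conditions on $u$ in \eqref{ic} mean that $u(t)\in D_0^1$ and that $\rho u(t)\to m_0$ in distributions as $t\to0$.
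\end{definition}

\begin{theorem}\label{t1}
Let $P\in C^1[0,\infty)$, $3<q<6$, and
\begin{equation}\label{data}
\rho_0\ge0,\quad \rho_0-\rho_\infty\in L^{\tilde p}\cap D^1\cap W^{1,q},\quad u_0\in D_0^1,\quad m_0=\rho_0u_0 .
\end{equation}

{\rm(i)} For some $T_0>0$, problem \eqref{ns}--\eqref{ic} has exactly one strong solution on $\Omega\times(0,T_0]$ with
\begin{equation}\label{class}
\begin{cases}
\rho-\rho_\infty\in C([0,T_0];L^{\tilde p}\cap D^1\cap W^{1,q}),\\
\na u,\ \sqrt t\,\na^2u,\ \sqrt t\sqrt\rho\,u_t\in L^\infty(0,T_0;L^2),\\
t\na u\in L^\infty(0,T_0;W^{1,q}),\quad \sqrt\rho\,u_t,\ \sqrt t\,\na u_t\in L^2(\Omega\times(0,T_0)).
\end{cases}
\end{equation}

{\rm(ii)} If
\begin{equation}\label{cc}
\cL u_0+\na P(\rho_0)=\sr g\quad\text{for some }g\in L^2,
\end{equation}
then also
\begin{equation}\label{class2}
\begin{cases}
\na u\in L^\infty(0,T_0;H^1),\quad \sqrt t\,\na u\in L^\infty(0,T_0;W^{1,q}),\\
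\sqrt\rho\,u_t\in L^\infty(0,T_0;L^2),\quad \na u_t\in L^2(\Omega\times(0,T_0)).
\end{cases}
\end{equation}

{\rm(iii)} Suppose that $s\mapsto sP'(s)$ is locally H\"older continuous on $[0,\infty)$, as it is for $P=A\rho^\gamma$ with $\gamma\ge1$ and for $P\in C^2[0,\infty)$. Then $t\na u_t\in L^\infty(0,T_0;L^2)$. If \eqref{cc} holds as well, then $\sqrt t\,\na u_t\in L^\infty(0,T_0;L^2)$.
\end{theorem}

The extra hypothesis in (iii) cannot be dropped, even in the absence of vacuum.

\begin{theorem}\label{t2}
There are a ball $\Omega$, a pressure $P\in C^1[0,\infty)$ with $P'\ge1$, and data satisfying \eqref{data}, \eqref{cc} and $\rho_0\ge1/2$, such that the solution of Theorem \ref{t1} has $t\na u_t\notin L^\infty(0,T;L^2)$ for every $T\in(0,T_0]$.
\end{theorem}

\begin{remark}
Theorem \ref{t1} is \cite[Theorem 1.1]{Hu} with one correction. In \cite{Hu} the bounds in {\rm(iii)} are stated for every $P\in C^1$, but their derivation uses the identity $P_t+u\cdot\na P+\gamma P\div u=0$, which is specific to $P=A\rho^\gamma$. Part {\rm(iii)} covers that case, and Theorem \ref{t2} shows that the statement for every $P\in C^1$ is false. Theorem \ref{t2} serves only to justify the correction and plays no part in the proof of Theorem \ref{t1}.
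\end{remark}

Here is the idea of the proof. In Lagrangian coordinates the mass equation is solved explicitly, the convective term disappears, and the time derivative is multiplied by the fixed function $\rho_0$. For a given flow, the momentum equation thus has the form $Bz'+A(t)z=f(t)$ with a constant operator $B\ge0$. Replacing $B$ by $B+\varepsilon$ makes it a linear ordinary differential equation with bounded coefficients. Two energy identities and Duhamel's formula bound the inertial term in $L^2\cap L^q$ by $Ct^{-\beta}$, where $\beta<1$ does not depend on the rate $t^{-\alpha}$, $\alpha<1$, at which $A'$ and $f'$ may blow up. By elliptic regularity, a velocity gradient of size $t^{-\alpha}$ in $H^1\cap W^{1,q}$ therefore produces one of size $Ct^{-\beta}$. Taking $\alpha>\beta$ closes the argument with this single norm, for both kinds of domain and all $\rho_\infty\ge0$. Beyond textbook analysis, we quote only the regularity theorem for $\cL$.

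The individual tools are known. A Lagrangian contraction argument for positive densities is given by Danchin \cite{Da}. Lagrangian coordinates are used to prove uniqueness with vacuum by Danchin--Mucha \cite{DM} and in \cite{LZ}, and Lemma \ref{diff} is of that type. Our two energy identities are the linear versions of those in \cite{Ho,Hu,GLLZ}. Degenerate evolution equations have an extensive theory, see Favini--Yagi \cite{FY}, and freezing the operator at the final time in Duhamel's formula is the device of Acquistapace--Terreni \cite{AT}. What we add is their combination into a direct construction with vacuum.

Section 2 sets up the Lagrangian problem. Section 3 proves the linear lemma and Section 4 applies it. Theorems \ref{t1} and \ref{t2} are proved in Sections 5 and 6.

\section{Preliminaries}

Let $E=H^1\cap W^{1,q}$. This is an algebra of bounded H\"older continuous functions, and $L^{\tilde p}\cap D^1\cap W^{1,q}=L^{\tilde p}\cap E$. By the H\"older, Sobolev and Gagliardo--Nirenberg inequalities, there is $\kappa=\kappa(q)\in(0,1)$ such that, for $f\in E$ and $u\in D_0^1$,
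\begin{gather}
\|f\|_\infty\le C\|f\|_2^{\kappa}\|f\|_E^{1-\kappa},\qquad \|u\|_6\le C\|\na u\|_2,\qquad \|u\|_\infty\le C\|\na u\|_{H^1},\label{gn}\\
\|u\cdot\na u\|_2\le C\|\na u\|_2^{3/2}\|\na u\|_{H^1}^{1/2},\qquad \|\na(u\cdot\na u)\|_2\le C\|\na u\|_{H^1}^2.\label{conv}
\end{gather}
The next lemma is classical; see \cite{ADN,CCK}. In $\R^3$ it is the Calder\'on--Zygmund inequality.

\begin{lemma}\label{lame}
Let $p\in\{2,q\}$. If $u\in D_0^1$ and $\cL u\in L^2\cap L^p$, then $\na^2u\in L^p$ and $\|\na^2u\|_p\le C\|\cL u\|_p$.
\end{lemma}

We now formulate the Lagrangian problem, with the convention $(\na v)_{ij}=\partial_jv_i$. For matrices $F$ and $Z$ with $J=\det F>0$, put
\begin{align*}
a(F)Z&=J\big(\mu ZF^{-1}+(\mu+\lambda)\tr(ZF^{-1})I\big)F^{-T},\\
\Pi(F)&=\big(P(\rho_0/J)-P(\rho_\infty)\big)JF^{-T}.
\end{align*}
The matrix $\Pi(F)$ also depends on $y\in\Omega$ through $\rho_0$. On compact subsets of $\{\det F>0\}$, the linear map $a(F)$ is symmetric and uniformly positive, and $a$ and $\Pi$ are $C^1$ and Lipschitz in $F$, with bounds uniform in $y$. Moreover $\Pi(I)\in L^2$. We take test functions in the Hilbert space
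\[
V=\{\phi\in D_0^1:\sr\phi\in L^2\},\qquad \|\phi\|_V^2=\|\na\phi\|_2^2+\|\sr\phi\|_2^2 .
\]
Its compactly supported elements are dense, by the usual cutoff if $\Omega=\R^3$.

For $b\in L^2(0,T;D_0^1)$ let
\[
X(y,t)=y+\int_0^tb(y,s)\,ds,\qquad F=\na X,\qquad J=\det F,
\]
and suppose that $F$ takes its values in a compact subset of $\{\det F>0\}$. We say that $v\in L^\infty(0,T;D_0^1)$, with $v_t$ locally integrable, \emph{solves} $(\mathrm L_b)$ if $\sr(v-u_0)$ belongs to $H^1(0,T;L^2)$ and vanishes at $t=0$, and if for almost every $t$
\begin{equation}\label{lag}
\int\rho_0v_t\cdot\phi\,dy+\int\big(a(F)\na v-\Pi(F)\big):\na\phi\,dy=0\qquad\text{for all }\phi\in V.
\end{equation}

When each $X(t)$ is a $C^1$ diffeomorphism of $\Omega$, we set
\begin{equation}\label{euler}
\varrho=\rho_0/J,\qquad \rho=\varrho\circ X^{-1},\qquad u=v\circ X^{-1}.
\end{equation}
Since $\na v=(\na u\circ X)F$, the substitution $x=X(y,t)$ shows that \eqref{lag} is equivalent to
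\begin{equation}\label{ell}
\cL u+\na P(\rho)=-\rho\,(v_t\circ X^{-1})\qquad\text{in distributions.}
\end{equation}
Suppose in addition that $b=v$ and that $v$ is locally bounded for $t>0$. Then $(y,t)\mapsto(X,t)$ is locally bi-Lipschitz for $t>0$. The chain rule and the identity $J_t=J(\div u)\circ X$ give
\begin{equation}\label{chain}
v_t=(u_t+u\cdot\na u)\circ X,\qquad \partial_t\big(J\,(f\circ X)\big)=J\,\big(f_t+\div(fu)\big)\circ X
\end{equation}
for bounded $f\in W^{1,1}_{\rm loc}(\Omega\times(0,T))$.

\section{A priori estimates (I): a linear equation}

In this section $V$ is any real separable Hilbert space, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $B\ge0$ and $A(t)$ be bounded symmetric operators on $V$, and put $|x|=(Bx,x)^{1/2}$. The parameter $\sigma$ below will be $1$ for general data and $0$ for data satisfying \eqref{cc}.

\begin{lemma}\label{lin}
Let $T\le1$, $\sigma\in\{0,1\}$ and $0\le\alpha<(1+\sigma)/2$. Let $A$ and $f$ be primitives of integrable functions on $[0,T]$, operator-valued and $V$-valued respectively, with
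\[
K^{-1}\le A(t)\le K,\qquad \|f(t)\|\le K,\qquad \|A'(t)\|+\|f'(t)\|\le Kt^{-\alpha}.
\]
If $\sigma=0$, assume also that $(f(0),x)\le K|x|$ for all $x\in V$. Then the equation
\[
Bz'+A(t)z=f(t)
\]
has a solution $z\in H^1_{\rm loc}((0,T];V)$ such that, for almost every $t$, $|z(t)|\le Ct^{1/2}$ and
\begin{equation}\label{en}
\|z(t)\|^2+t^\sigma|z'(t)|^2+\int_0^T\big(|z'|^2+s^\sigma\|z'\|^2\big)\,ds\le C .
\end{equation}
If $0\le\theta<1$ and $N$ is a seminorm with $N(x)\le|x|^{1-\theta}\|x\|^\theta$, then
\begin{equation}\label{pt}
N(z'(t))\le Ct^{-(\sigma+\theta)/2}.
\end{equation}
This also holds for $\theta=1$ and $N=\|\cdot\|$ if, for some $\delta\in(0,1/2]$,
\begin{equation}\label{hol}
\|A'(t)-A'(s)\|+\|f'(t)-f'(s)\|\le Kt^{-\alpha}(1-s/t)^\delta\qquad(t/2\le s\le t).
\end{equation}
The constants depend only on $K$, $\alpha$, $\theta$ and $\delta$.
\end{lemma}

\begin{proof}
We may assume that $B$ is invertible. Indeed, the hypotheses remain true for $B+\varepsilon$, because $|\cdot|$ only increases. By \eqref{en}, the corresponding solutions converge weakly in $H^1_{\rm loc}((0,T];V)$ along a sequence $\varepsilon\to0$. The equation is linear and the bounds define closed convex sets, so both pass to the limit.

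Let then $z$ solve the ordinary differential equation $z'=B^{-1}(f-Az)$ with $z(0)=0$, and put $w=z'$. Taking the product of the equation with $w$, we find
\[
|w|^2+\frac{d}{dt}\Big(\frac12(Az,z)-(f,z)\Big)=\frac12(A'z,z)-(f',z)\le Ct^{-\alpha}(1+\|z\|^2).
\]
Gronwall's inequality gives $\|z\|^2+\int_0^T|w|^2\,ds\le C$, and hence $|z(t)|\le Ct^{1/2}$. Next, $w$ is absolutely continuous and
\begin{equation}\label{weq}
Bw'+Aw=h:=f'-A'z,\qquad \|h(t)\|\le Ct^{-\alpha}.
\end{equation}
Therefore $\frac d{dt}|w|^2+K^{-1}\|w\|^2\le Ct^{-2\alpha}$. We multiply by $t^\sigma$ and integrate, noting that $\sigma-2\alpha>-1$. For $\sigma=1$ this produces the term $\int|w|^2\,ds$, which is already bounded. For $\sigma=0$ it produces $|w(0)|^2$, which is bounded because $|w(0)|^2=(f(0),w(0))\le K|w(0)|$. This proves \eqref{en}.

To prove \eqref{pt}, fix $t$ and put $\Lambda=B^{-1}A(t)$. This operator is positive and symmetric for the scalar product $(B\cdot,\cdot)$. Both
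\[
|\Lambda^{1/2}x|^2=(A(t)x,x)\qquad\text{and}\qquad|\Lambda^{-1/2}B^{-1}x|^2=(A(t)^{-1}x,x)
\]
lie between $K^{-1}\|x\|^2$ and $K\|x\|^2$. By the spectral theorem, $|\Lambda^je^{-\tau\Lambda}x|\le\tau^{-j}|x|$ for $j=0,\frac12,1$. Hence, for $0\le\theta\le1$,
\[
N(e^{-\tau\Lambda}x)\le C\tau^{-\theta/2}|x|,\qquad N(e^{-\tau\Lambda}B^{-1}x)\le C\tau^{-(1+\theta)/2}\|x\|.
\]
Duhamel's formula for \eqref{weq} reads
\[
w(t)=e^{-t\Lambda/2}w(t/2)+\int_{t/2}^te^{-(t-s)\Lambda}B^{-1}\Big[\big(A(t)-A(s)\big)w(s)+h(s)\Big]\,ds .
\]
Here $\|A(t)-A(s)\|\le C(t-s)/t$. By \eqref{en}, the two terms containing $w$ contribute to $N(w(t))$ at most
\[
Ct^{-\theta/2}|w(t/2)|+Ct^{-(1+\theta)/2}\int_{t/2}^t\|w\|\,ds\le Ct^{-(\sigma+\theta)/2}.
\]
If $\theta<1$, the term containing $h$ contributes at most $Ct^{(1-\theta)/2-\alpha}\le Ct^{-(\sigma+\theta)/2}$.

Finally let $\theta=1$ and assume \eqref{hol}. By \eqref{en}, $\|z(t)-z(s)\|\le C(1-s/t)^{1/2}$, so $\|h(s)-h(t)\|\le Ct^{-\alpha}(1-s/t)^\delta$. Thus $h(s)-h(t)$ contributes at most $Ct^{-\alpha}$. The constant $h(t)$ contributes the vector $(I-e^{-t\Lambda/2})A(t)^{-1}h(t)$, whose norm is also at most $Ct^{-\alpha}\le Ct^{-(\sigma+1)/2}$.
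\end{proof}

\section{A priori estimates (II): the Lagrangian problem}

Take $\sigma=1$; if \eqref{cc} holds, we may also take $\sigma=0$. Put
\[
\theta=\frac32-\frac3q\in(0,1),\qquad \beta=\frac{\sigma+\theta}2,\qquad\text{and fix }\alpha\text{ with }\beta<\alpha<\frac{\sigma+1}2 .
\]
We work in the set
\[
\cK_T=\big\{b\in L^2(0,T;D_0^1):\ \|\na b(t)\|_E\le t^{-\alpha}\text{ for almost every }t\big\}.
\]
It contains $0$, and it is closed in $L^2(0,T;D_0^1)$ because closed balls of $E$ are closed in $L^2$. In the next lemma, $C$ and the required smallness of $T\le1$ depend on the data only through upper bounds for $\|\rho_0-\rho_\infty\|_E$, $\|\na u_0\|_2$ and, if $\sigma=0$, $\|g\|_2$.

\begin{lemma}\label{map}
Let $T$ be small and $b\in\cK_T$. Then each $X(t)$ is a $C^1$ diffeomorphism of $\Omega$, and $(\mathrm L_b)$ has a solution $v\in\cK_T$. With $u$ as in \eqref{euler},
\begin{gather}
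\|\na v\|_2^2+t^\sigma\|\sr v_t\|_2^2+\int_0^T\big(\|\sr v_t\|_2^2+s^\sigma\|\na v_t\|_2^2\big)\,ds\le C,\label{v1}\\
\|\na u\|_{H^1}\le C\big(1+\|\sr v_t\|_2\big),\qquad \|\na u\|_E\le Ct^{-\beta}.\label{v2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|F-I\|_E\le T^{1-\alpha}/(1-\alpha)$. For small $T$ this is at most $1$, and the matrix $F-I$ has operator norm at most $1/2$ everywhere. Then $X(y,t)-y$, extended by zero outside $\Omega$, is a contraction of $\R^3$. So $X(t)$ is a bi-Lipschitz bijection of $\R^3$ which fixes every point outside $\Omega$, and it restricts to a $C^1$ diffeomorphism of $\Omega$.

Write $v=u_0+e^tz$. Then \eqref{lag} becomes $Bz'+Az=f$ in $V$, where
\begin{gather*}
(Bz,\phi)=\int\rho_0z\cdot\phi\,dy,\qquad (Az,\phi)=(Bz,\phi)+\int a(F)\na z:\na\phi\,dy,\\
(f,\phi)=e^{-t}\int\big(\Pi(F)-a(F)\na u_0\big):\na\phi\,dy .
\end{gather*}
The operators $A(t)$ are uniformly bounded and coercive, and $f$ is bounded. Since $F_t=\na b$,
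\[
\|A'\|+\|f'\|\le C\big(1+\|\na b\|_{L^2\cap L^\infty}\big)\le Ct^{-\alpha}.
\]
Under \eqref{cc} we have $(f(0),\phi)=-\int\sr g\cdot\phi\,dy\le\|g\|_2\|\sr\phi\|_2$. Lemma \ref{lin} therefore gives a solution of $(\mathrm L_b)$ satisfying \eqref{v1}. Interpolation between $L^2$ and $L^6$ gives
\[
\|\rho_0\phi\|_{L^2\cap L^q}\le C\|\sr\phi\|_2^{1-\theta}\|\phi\|_V^\theta,
\]
so \eqref{pt} yields $\|\rho_0v_t\|_{L^2\cap L^q}\le Ct^{-\beta}$.

By \eqref{euler} and the chain rule, $\|\na P(\rho)\|_{L^2\cap L^q}\le C$. Now \eqref{v2} follows from Lemma \ref{lame} applied to \eqref{ell}. Finally, since $\na v=(\na u\circ X)F$ and $E$ is an algebra, for small $T$ we get
\[
\|\na v\|_E\le C\|\na u\|_E\le CT^{\alpha-\beta}t^{-\alpha}\le t^{-\alpha}.\qedhere
\]
\end{proof}

\begin{lemma}\label{diff}
If $v_i$ solves $(\mathrm L_{b_i})$ for $i=1,2$, then
\[
\int_0^t\|\na(v_1-v_2)\|_2^2\,ds\le C\int_0^ts\big(1+\|\na v_2(s)\|_\infty^2\big)\int_0^s\|\na(b_1-b_2)\|_2^2\,d\tau\,ds .
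\]
The constant depends on $b_1,b_2$ only through a compact subset of $\{\det F>0\}$ containing the values of $F_1,F_2$.
\end{lemma}

\begin{proof}
Subtract the two equations \eqref{lag} and test with $d=v_1-v_2\in V$. This gives
\[
\frac12\frac d{dt}\|\sr d\|_2^2+\int a(F_1)\na d:\na d\,dy\le C\big(1+\|\na v_2\|_\infty\big)\|F_1-F_2\|_2\|\na d\|_2 .
\]
Apply Young's inequality and integrate, using $\|(F_1-F_2)(s)\|_2^2\le s\int_0^s\|\na(b_1-b_2)\|_2^2\,d\tau$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

\emph{Existence.} By Lemmas \ref{map} and \ref{diff}, $b\mapsto v$ is a well-defined map of $\cK_T$ into itself, with Lipschitz constant at most $CT^{1-\alpha}$ in $L^2(0,T;D_0^1)$. For small $T$ it has a fixed point $v$. Define $(\rho,u)$ by \eqref{euler}. By \eqref{ell} and \eqref{chain}, this pair solves \eqref{ns}.

By \eqref{v1} and \eqref{v2}, $\|\na u\|_{H^1}^2$ is integrable in time and at most $Ct^{-\sigma}$. Since $u_t=v_t\circ X^{-1}-u\cdot\na u$, it follows from \eqref{conv}, \eqref{v1} and \eqref{v2} that
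\begin{equation}\label{all}
\begin{aligned}
&\|\na u\|_2+t^{\sigma/2}\big(\|\na u\|_{H^1}+\|\sqrt\rho\,u_t\|_2\big)+t^\beta\|\na u\|_E\le C,\\
&\int_0^T\big(\|\sqrt\rho\,u_t\|_2^2+t^\sigma\|\na u_t\|_2^2\big)\,dt\le C .
\end{aligned}
\end{equation}
Next, $F-I\in C([0,T];E)$, so
\[
\varrho-\rho_\infty=(\rho_0-\rho_\infty)/J+\rho_\infty(1/J-1)\in C([0,T];L^{\tilde p}\cap E);
\]
the last summand is absent when $\tilde p=3/2$. For $p<\infty$, the operators $f\mapsto f\circ X(t)^{-1}$ are uniformly bounded on $L^p$. They are strongly continuous in $t$, as one checks on $C_c(\Omega)$. Since $\na\rho=(F^{-T}\na\varrho)\circ X^{-1}$, we obtain $\rho-\rho_\infty\in C([0,T];L^{\tilde p}\cap E)$ and $\rho(0)=\rho_0$. In the same way, $\rho u=(\rho_0v/J)\circ X^{-1}\to m_0$ in $L^2+L^6$ as $t\to0$. With $\sigma=1$ and $T_0=T$, this proves the existence statement in (i).

\medskip
\emph{Uniqueness.} Let $(\rho,u)$ be any strong solution satisfying \eqref{class} on some interval $(0,T]$. By \eqref{gn} and \eqref{conv},
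\[
\|u\|_\infty\le Ct^{-1/2},\qquad \|\na u\|_\infty\le Ct^{\kappa-1},\qquad \|u\cdot\na u\|_2\le Ct^{-1/4}.
\]
So $u$ has a flow $X(t)$ of $C^1$ diffeomorphisms of $\Omega$, with $F$ and $F^{-1}$ bounded. Put $v=u\circ X$, so that $X=y+\int_0^tv\,ds$. By \eqref{chain} we have $J\,(\rho\circ X)=\rho_0$, equation \eqref{ell} holds, and $\sr v_t\in L^2(0,T;L^2)$.

It follows that $\sr v(t)=\zeta+\int_0^t\sr v_t\,ds$ for some $\zeta\in L^2_{\rm loc}$ which vanishes where $\rho_0=0$. Letting $t\to0$ in
\[
\int\rho u\cdot\psi\,dx=\int\rho_0v\cdot(\psi\circ X)\,dy,\qquad\psi\in C_c^\infty(\Omega),
\]
we find $\zeta=\sr u_0$. Thus $v$ solves $(\mathrm L_v)$.

For two such solutions, Lemma \ref{diff} shows that $D(t)=\int_0^t\|\na(v_1-v_2)\|_2^2\,ds$ satisfies
\[
D(t)\le C\int_0^ts^{2\kappa-1}D(s)\,ds .
\]
Hence $D=0$ by Gronwall's inequality. The flows then coincide, and so do the solutions.

\medskip
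\emph{Proof of} (ii). The construction with $\sigma=0$ gives a solution on some interval $(0,T_1]$, $T_1\le T_0$, which by uniqueness is the solution of (i). So \eqref{class2} follows from \eqref{all} with $\sigma=0$ on $(0,T_1]$, and from \eqref{class} on $[T_1,T_0]$.

\medskip
\emph{Proof of} (iii). Let $v$ be the fixed point, let $t/2\le s\le t$, and put $\tau=1-s/t$. From $v\in\cK_T$, \eqref{v1} and \eqref{gn} we get, for any $P\in C^1$,
\begin{equation}\label{time}
\begin{gathered}
\|F(t)-F(s)\|_E\le C\tau,\qquad \|\na v(t)-\na v(s)\|_2\le C\tau^{1/2},\\
\|\na v(t)-\na v(s)\|_\infty\le Ct^{-\alpha}\tau^{\kappa/2}.
\end{gathered}
\end{equation}
The quantities $A'$ and $(e^tf)'$ are bounded linear functions of $D_Fa(F)\na v\in L^\infty$ and $D_F\Pi(F)\na v\in L^2$. The pressure enters $D_F\Pi$ only through $P(\varrho)$ and $\varrho P'(\varrho)$. Under the hypothesis of (iii), $D_F\Pi$ is therefore H\"older continuous in $F$, uniformly in $y$, and \eqref{time} implies \eqref{hol}.

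Lemma \ref{lin} with $\theta=1$ now gives $\|\na v_t\|_2\le Ct^{-(1+\sigma)/2}$. By \eqref{conv} and \eqref{all}, $\|\na(u\cdot\na u)\|_2\le Ct^{-\sigma}$. Hence $\|\na u_t\|_2\le Ct^{-(1+\sigma)/2}$. We use this with $\sigma=1$ on $(0,T_0]$ and, under \eqref{cc}, with $\sigma=0$ on $(0,T_1]$. This completes the proof of Theorem \ref{t1}.\hfill$\Box$

\section{Proof of Theorem \ref{t2}}

The example exploits the failure of parabolic maximal regularity in the supremum norm in time; compare Baillon \cite{Ba}. We arrange that, just before certain times $t_j\to0$, the function $\partial_tP(\varrho)$ oscillates in space with frequency $k_n$ and amplitude $n^{-1/2}$ for a time of order $k_n^{-2}$, for all large $n$. If $\na v_t$ were bounded in $L^2$, these amplitudes would have to be square summable.

\medskip
\emph{Step 1. The pressure.} Let $k_1=10^4$, $k_{n+1}=2^{k_n}$, $l_n=k_n^{-3/2}$, and for $x\in\R$ put
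\[
\eta_n(x)=\min\big\{1,(1-k_n^{1/4}\cos k_nx)_+\big\},\qquad r(x)=1+\sum_{n\ge1}l_n\eta_n(x).
\]
The set where $0<\eta_n<1$ is $\{0<\cos k_nx<k_n^{-1/4}\}$, which has measure at most $\pi k_n^{-1/4}$ in $(0,2\pi)$. On this set $\frac12k_n^{-1/4}\le l_n|\eta_n'|\le k_n^{-1/4}$, and off it $\eta_n'=0$ almost everywhere. So $r$ is Lipschitz, and
\[
\Gamma=\big\{x\in(0,2\pi):\eta_n(x)\in\{0,1\}\text{ for all }n\big\}
\]
has positive measure. Also $r'\ne0$ almost everywhere in $(0,2\pi)\setminus\Gamma$, since the first nonzero term of the series for $r'$ dominates the rest. With $\epsilon_m$ ranging over $\{0,1\}$, let
\[
S=\Big\{1+\sum_{m\ge1}\epsilon_ml_m\Big\},\qquad S_n=\Big\{1+\sum_{m<n}\epsilon_ml_m\Big\}.
\]
The set $S$ is compact and null. The derivative of a Lipschitz function vanishes almost everywhere on the preimage of a null set, so
\begin{equation}\label{off}
r(x)\notin S\quad\text{for almost every }x\in(0,2\pi)\setminus\Gamma .
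\end{equation}
The $2^{n-1}$ points of $S_n$ are more than $3l_n$ apart. A point of $S$ whose first $n-1$ digits give $z\in S_n$ lies in $[z,z+k_n^{-2})$ if $\epsilon_n=0$, and in $[z+l_n,z+2l_n)$ if $\epsilon_n=1$.

Fix $0\le\varphi\in C_c^\infty(1,2)$ with $\int\varphi=1$, and define
\[
H_n(s)=\sum_{z\in S_n}\varphi\big(k_n^2(s-z)\big),\qquad P'=1+\sum_{n\ge1}n^{-1/2}H_n,\qquad P(0)=0 .
\]
The bump indexed by $(n,z)$ is supported in the gap of $S$ with right endpoint $z+l_n$. All the bumps thus have disjoint supports, the series converges uniformly, and $P\in C^1$.

\medskip
\emph{Step 2. The data.} Let $\Omega$ be a ball containing $[0,2\pi]^3$, and let $u_0\in C_c^\infty(\Omega)$ equal $y$ on that cube. We regard $r=r(y_1)$ as an element of $E$. Let $\mathcal B$ be a closed ball of $E$ centered at $r$, so small that its elements are at least $1/2$. For $\rho_0\in\mathcal B$, condition \eqref{cc} holds with $\|g\|_2\le C$. The construction with $\sigma=0$ then gives solutions $v\in H^1(0,T;H_0^1)$ with $v(0)=u_0$, where $T$ and all bounds are uniform on $\mathcal B$. In particular, as $\alpha<1/2$,
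\begin{equation}\label{near}
\|J(t)-1\|_E+\|\tr(\na v\,F^{-1})(t)-3\|_{L^2((0,2\pi)^3)}\le Ct^{1/2}.
\end{equation}
For two densities $\rho_0,\tilde\rho_0\in\mathcal B$, the inequality in the proof of Lemma \ref{diff} acquires the extra term $C\|\rho_0-\tilde\rho_0\|_2(1+\|\tilde v_t\|_3)\|\na d\|_2$. Since $\tilde v_t$ is bounded in $L^2(0,T;H_0^1)$, Gronwall's inequality gives $\int_0^T\|\na d\|_2^2\,dt\le C\|\rho_0-\tilde\rho_0\|_2^2$. Therefore
\begin{equation}\label{stab}
\|J(t)-\tilde J(t)\|_2\le Ct^{1/2}\|\rho_0-\tilde\rho_0\|_2 .
\end{equation}

Choose functions $\chi_j(y_2,y_3)\in C_c^\infty((0,2\pi)^2)$, $j\ge1$, with disjoint supports, such that $\chi_j=1$ on an open disc $U_j$. If $t_j\downarrow0$ and $\sum_j\|\chi_j\|_{C^1}t_j^{1/2}$ is small enough, then by \eqref{near} and \eqref{stab} the map
\[
\rho_0\mapsto r+r\sum_j\chi_j\big(J(t_j)-1\big)
\]
sends $\mathcal B$ into itself and is a contraction in $L^2$. Let $\rho_0$ be its fixed point. Then
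\begin{equation}\label{hit}
\varrho(y,t_j)=r(y_1)\quad\text{on }(0,2\pi)\times U_j .
\end{equation}
We also take each $t_j$ so small that \eqref{near} forces $\varrho_t=-\varrho\tr(\na v\,F^{-1})$ to be negative at time $t_j$ on a subset of $\Gamma\times U_j$ of positive measure.

Fix $j$. It suffices to derive a contradiction from the assumption $\na u_t\in L^\infty(t_j/2,t_j;L^2)$. By \eqref{time} and $v\in\cK_T$, the functions $F$, $\na v$, $\varrho$, $\varrho_t$ belong to $C^\delta(\overline\Omega\times[t_j/2,t_j])$ for some $\delta\in(0,1/2]$. Working near a density point of the subset just found, we choose $0\le\chi\in C_c^\infty((0,2\pi)\times U_j)$ and $0<s_0<t_j/2$ with
\begin{equation}\label{loc}
\int_{\{y_1\in\Gamma\}}\chi\,dy>0,\qquad \varrho_t<0\ \text{ on }\supp\chi\times[t_j-s_0,t_j].
\end{equation}
Below, $s=t_j-t\in[0,s_0]$, double integrals are over $\Omega\times(t_j-s_0,t_j)$, and a star denotes the value at $t=t_j$.

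\medskip
\emph{Step 3. A square summable sequence.} By the assumption, \eqref{conv} and \eqref{chain}, $w=v_t$ is bounded in $H_0^1$ on $(t_j/2,t_j)$. Differentiating \eqref{lag} in time gives
\begin{equation}\label{wt}
\rho_0w_t=\div\big(a(F)\na w+R-P'(\varrho)\varrho_tJF^{-T}\big),
\end{equation}
where $R=\partial_t[a(F)]\na v-(P(\varrho)-P(\rho_\infty))\partial_t(JF^{-T})$ is of class $C^\delta$. So $\rho_0w_t$ is bounded in $H^{-1}$, and $\int\rho_0|w(t)-w(t')|^2\,dy\le C|t-t'|$. In particular $w_*\in H_0^1$ and $\|w-w_*\|_2\le Cs^{1/2}$.

Define the following elements of $E$:
\[
\xi=F_*^{-T}e_1,\qquad M=a(F_*)(\xi\otimes e_1),\qquad c=(2\mu+\lambda)J_*|\xi|^2/\rho_0,\qquad W=\chi J_*|\xi|^2 .
\]
The definition of $a$ gives $Me_1=\rho_0c\,\xi$. For $k=k_n$ put $\omega=\chi e^{-k^2cs}$. Since $\min c>0$, we have $\|\omega\|_E\le Ce^{-c_0k^2s}$ for some $c_0>0$. We test \eqref{wt} with $\phi=k\sin(ky_1)\,\omega\,\xi$. As $\phi_t=k^2c\,\phi$, integration by parts in $y$ gives
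\[
\iint\rho_0w\cdot\phi_t=k^3\iint\sin(ky_1)\,\omega\,w\cdot Me_1=k^2\iint\cos(ky_1)\big(\omega M:\na w+w\cdot\div(\omega M)\big).
\]
On the right side of the tested equation we replace $\na\phi$ by $k^2\cos(ky_1)\,\omega\,\xi\otimes e_1$, and $a(F)$, $JF^{-T}$ by their values at $t_j$. The error is $O(1/k)$, as is the boundary term at $s=s_0$. The terms containing $M:\na w$ then cancel. With the notation
\[
G_n[H](y)=k_n^2\int_0^{s_0}e^{-k_n^2cs}H(\varrho)|\varrho_t|\,ds,\qquad I_n[H]=\int W\cos(k_ny_1)\,G_n[H]\,dy,
\]
what remains is
\[
I_n[P']=k^2\iint\cos(ky_1)\big(w\cdot\div(\omega M)-\omega\,\xi\cdot Re_1\big)-k\int\sin(ky_1)\,\rho_0\chi\,w_*\cdot\xi\,dy+O(1/k).
\]
Replacing $w,R$ by $w_*,R_*$ costs $O(k^{-2\delta})$, and $k^2\int_0^{s_0}\omega\,ds$ equals $\chi/c$ up to an exponentially small error in $E$. Hence $I_n[P']=\int\cos(k_ny_1)\,Q\,dy+O(k_n^{-2\delta})$, where
\[
Q=w_*\cdot\div(\chi M/c)-(\chi/c)\,\xi\cdot R_*e_1-\partial_1(\rho_0\chi\,w_*\cdot\xi).
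\]
This function is independent of $n$ and supported in the cube, and it lies in $L^2$ because $w_*\in H_0^1$ and $q>3$. By Bessel's inequality, $(I_n[P'])_n\in\ell^2$.

Now split $P'=H_{<n}+n^{-1/2}H_n+H_{>n}$, including the constant $1$ in $H_{<n}$. The function $H_{<n}(\varrho)\varrho_t$ has $C^\delta$ norm at most $Ck_{n-1}^2$. Replacing it by its value at $t_j$ changes $I_n[H_{<n}]$ by $O(k_{n-1}^2k_n^{-2\delta})$. Up to an exponentially small error, this leaves a Fourier coefficient of the compactly supported $C^\delta$ function $W(H_{<n}(\varrho)|\varrho_t|)_*/c$. For $H_{>n}$ we take $\varrho$ as the variable of integration, which \eqref{loc} allows. We obtain
\[
|I_n[H_{<n}]|\le Ck_{n-1}^2k_n^{-\delta},\qquad |I_n[H_{>n}]|\le Ck_n^2\|H_{>n}\|_{L^1(\R)}\le Ck_n^2\sum_{m>n}2^mk_m^{-2}.
\]
Both bounds are summable in $n$. Consequently
\begin{equation}\label{sum}
\sum_n\frac1n\,I_n[H_n]^2<\infty .
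\end{equation}

\medskip
\emph{Step 4. The contradiction.} Let $y\in\supp\chi$. By \eqref{hit} and \eqref{loc}, as $s$ grows, $\varrho$ increases from $r=r(y_1)$ at a speed lying between two positive constants. So there is $c_1>0$ such that, for large $n$,
\[
c_1k_n^2\int_r^{r+2k_n^{-2}}H_n\ \le\ G_n[H_n](y)\ \le\ k_n^2\int_r^{r+l_n}H_n+2^ne^{-c_1k_n^{1/2}} .
\]
Each bump of $k_n^2H_n$ has integral $1$, and $[r,r+l_n]$ meets at most one of them. Thus $0\le G_n[H_n]\le C$. By Step 1 we have the following alternatives.
\begin{itemize}
\item If $y_1\in\Gamma$ and $\cos k_ny_1>0$, then $\eta_n(y_1)=0$. The interval $[r,r+2k_n^{-2}]$ contains a whole bump of $H_n$, so $G_n[H_n]\ge c_1$.
\item If $y_1\in\Gamma$ and $\cos k_ny_1\le0$, then $\eta_n(y_1)=1$, and $[r,r+l_n]$ meets no bump of $H_n$.
\item For almost every $y_1\notin\Gamma$, \eqref{off} shows that $[r,r+l_n]$ meets no bump of $H_n$ once $n$ is large.
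\end{itemize}
Hence $(\cos k_ny_1)_-\,G_n[H_n]\to0$ boundedly and almost everywhere on $\supp\chi$. Since $(\cos k_ny_1)_+$ converges weakly-$*$ in $L^\infty$ to its mean $1/\pi$, we conclude that
\[
\liminf_{n\to\infty}I_n[H_n]\ge\frac{c_1}\pi\int_{\{y_1\in\Gamma\}}W\,dy>0 .
\]
This contradicts \eqref{sum} and proves Theorem \ref{t2}.\hfill$\Box$

\end{document}
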